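# Speed of a random walk in random environment on a Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Summary.** Aïdékon's formula for the speed of the biased walk is extended to every transient walk in an i.i.d. environment on a Galton–Watson tree. Leaves are allowed, and no moment or ellipticity assumption is made. The speed is read from the leading eigenvalue of an explicit operator. The same eigenvalue gives exact asymptotics for the probability of moving at any larger speed below $1$.

## 1 Introduction

Consider a random vector $(\nu,A_1,\dots,A_\nu)$, where $\nu$ is a nonnegative integer and the $A_i$ are positive reals. Its law is arbitrary, except that $m:=\mathbb E[\nu]\in(1,\infty]$. Let $\mathbb T$ be the Galton–Watson tree with root $e$ in which each vertex $x$ carries an independent copy $(\nu(x),A_1(x),\dots)$ of this vector, called its mark, and has children $x1,\dots,x\nu(x)$. We write $\mathcal S$ for the event of survival, $q:=1-\mathbb P(\mathcal S)$, $|x|$ for the generation of $x$ and $x_*$ for its parent. The root is given a parent $e_*$, of generation $-1$.

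Set $\Sigma(x):=\sum_iA_i(x)$ and $\Sigma:=\Sigma(e)$. Given the marked tree, the walk $(X_n)$ jumps from $e_*$ to $e$, and otherwise moves according to
$$
\mathrm P(X_{n+1}=x_*\mid X_n=x)=\frac1{1+\Sigma(x)},\qquad \mathrm P(X_{n+1}=xi\mid X_n=x)=\frac{A_i(x)}{1+\Sigma(x)}.
$$
Its quenched and annealed laws from $x$ are $\mathrm P_x$ and $\mathbb P_x$. The $\lambda$-biased walk is the case $A_i=1/\lambda$.

Let $\tau_x$ be the hitting time of $x$, let $\beta_x:=\mathrm P_x(\tau_{x_*}=\infty)$, and let $\beta:=\beta_e$. The walk is called transient if $\mathbb E[\beta]>0$; see Lyons and Pemantle [12] for a criterion. Put
$$
S:=\sum_{i=1}^\nu A_i\beta_i,\qquad \Phi_i(b):=\frac{A_i}{1-b+A_i+\sum_{j\ne i}A_j\beta_j}\quad(0\le b\le1).\tag{1.1}
$$

**Theorem 1.1.** *Suppose that the walk is transient. There is a random variable $B\in[0,1]$, independent of $\mathbb T$ and unique in law, such that for every measurable $w\ge0$,*
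$$
\mathbb E[w(B)]=\mathbb E\Big[\sum_{i=1}^\nu\Phi_i(B)\,w(\Phi_i(B))\Big].\tag{1.2}
$$
*We have $B<1$ almost surely. On $\mathcal S$, the ratio $|X_n|/n$ converges almost surely to a constant $\ell$, which is positive if and only if $\mathbb E[1/(1-B+S)]<\infty$. In that case,*
$$
\ell=\mathbb E\Big[\frac{\Sigma-1}{1-B+S}\Big]\Big/\,\mathbb E\Big[\frac{\Sigma+1}{1-B+S}\Big].\tag{1.3}
$$

For the $\lambda$-biased walk, $B$ has the law of $(1-\beta)/\lambda$ biased by $\beta$. With $\beta_0$ an independent copy of $\beta$, (1.3) becomes
$$
\ell=\mathbb E\Big[\frac{(\nu-\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\Big]\Big/\,\mathbb E\Big[\frac{(\nu+\lambda)\beta_0}{\lambda-1+\sum_{i=0}^\nu\beta_i}\Big].\tag{1.4}
$$
This is the theorem of Aïdékon [4], proved there for $m<\infty$. The case $\lambda=1$ goes back to Lyons, Pemantle and Peres [13].

Qian and Xiao [16] found a formula for Dirichlet environments. Gantert, Müller, Popov and Vachkovskaia [10] found one for i.i.d. conductances, a model which is not of the present type. For bounded i.i.d. weights, bounded away from $0$, on a tree without leaves, positivity of the speed was studied in [2].

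The proof in [4] reverses trajectories, using a symmetry that a general environment lacks. The linear equation (1.2) replaces this symmetry. We do not solve it in closed form in general. Section 5.3 solves it for a constant bias, for Dirichlet environments, and for a further infinite-dimensional family.

Equation (1.2) is the case $r=1$ of an eigenvalue problem. Let
$$
\alpha:=\max(1,\operatorname{ess\,inf}\Sigma)^{1/2},\qquad R:=\tfrac12(\alpha+\alpha^{-1}),\qquad F_x(r):=\mathrm E_x[r^{\tau_{x_*}};\tau_{x_*}<\infty].
$$
For $0<r\le R$, $b\in[0,\alpha]$ and $p\ge1$, extend (1.1) by
$$
\Phi_i(b):=\frac{A_i}{(1+\Sigma)/r-b-\sum_{j\ne i}A_jF_j(r)},\qquad \mathcal L_{r,p}w(b):=\mathbb E\Big[\sum_{i=1}^\nu\Phi_i(b)^p\,w(\Phi_i(b))\Big].
$$
Define $\Lambda_p(r):=\limsup_k(\mathcal L_{r,p}^k1(0))^{1/k}$. We drop the index $p$ when it equals $1$, and set $\varphi(s):=\log\Lambda(\mathrm e^s)$. The next theorem does not assume transience.

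**Theorem 1.2.**

*(i) The function $\varphi$ is analytic on $(-\infty,\log R)$, with $\varphi''>0$. The map $v(r):=1/\varphi'(\log r)$ is a decreasing bijection from $(0,R)$ onto an interval $(v_*,1)$.*

*(ii) Let $n\to\infty$ with $k\equiv n \pmod 2$, and let $r$ solve $v(r)=k/n$. Uniformly for $k/n$ in compact subsets of $(v_*,1)$,*
$$
\mathbb P_e(|X_n|=k)\sim a(r)\sqrt{\frac{2}{\pi k\,\varphi''(\log r)}}\;\frac{\Lambda(r)^k}{r^n},\tag{1.5}
$$
*where $a$ is the positive analytic function given in (4.1).*

*(iii) Suppose that $r_0\in(0,R)$ satisfies*
$$
\Lambda_p(r_0)<\Lambda(r_0)^p\quad\text{for some }p\in(1,2].\tag{1.6}
$$
*Then there are a neighbourhood $J$ of $r_0$ and a random analytic function $Z$ on $J$, of mean one, with the following property. Almost surely on $\mathcal S$, the function $Z$ is positive and, uniformly for $r\in J$,*
$$
\mathrm P_e(|X_n|=k)\sim Z(r)\,\mathbb P_e(|X_n|=k).
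$$

**Corollary 1.3.**

*(a) If the walk is transient, then $v(r)\to\ell$ as $r\uparrow1$. Thus $v_*=\ell$ when $\alpha=1$, and $v_*<\ell$ when $\alpha>1$. Moreover, (1.6) holds for all $r_0\in(0,R)\cap(0,1]$ close enough to $1$.*

*(b) For the $\lambda$-biased walk, (1.6) holds on all of $(0,R)$ if $\nu\ge2$, or if $\nu\ge1$ and $\lambda\ge1$.*

*(c) Suppose that $\alpha>1$, and let $\sigma^2:=\ell^3\varphi''(0)$. Almost surely, for $k\equiv n\pmod 2$ and $k-\ell n=o(n^{2/3})$,*
$$
\mathrm P_e(|X_n|=k)\sim\sqrt{\frac2{\pi\sigma^2n}}\exp\Big(-\frac{(k-\ell n)^2}{2\sigma^2n}\Big).
$$

Earlier large deviation results are on the logarithmic scale. Dembo, Gantert, Peres and Zeitouni [9] treated biased walks on trees without leaves, and proved the equality of the quenched and annealed rates. Aïdékon [3] treated hitting times in elliptic environments, and computed the rates at speed $1$. He also gave an example where the two rates differ, so some condition is needed in (iii). Speeds $v\le v_*$ are not treated here.

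Operators like $\mathcal L_r$ are classical for continued fractions [15] and for localization on trees [1]. The proof of (iii) adapts the method of Biggins [7] for branching random walks to dependent weights.

Section 2 collects estimates on generating functions. Section 3 studies the operator $\mathcal L_r$. Theorem 1.2 is proved in Section 4, and Theorem 1.1 and the corollary in Section 5.

## 2 Preliminaries

### 2.1 Notation

For a vertex $x=i_1\dots i_k$, let $x_j:=i_1\dots i_j$, and let $\mathbb T_x$ be the marked subtree rooted at $x$. If $g$ is a function of the marked tree, we write $g_x:=g(\mathbb T_x)$. The marks of the generations $0,\dots,n-1$ generate the $\sigma$-field $\mathcal F_n$. We set $\tau:=\tau_{e_*}$, and call $H_k$ the hitting time of generation $k$.

The generating function $f$ of $\nu$ satisfies $f(t)<t$ on $(q,1)$ and $f'(q)<1$. The letter $C$ denotes constants that may change from line to line.

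### 2.2 Generating functions

Write $F:=F_e(z)$. The Markov property gives
$$
F=\frac z{1+\Sigma-\sum_iA_i\,zF_i}.\tag{2.1}
$$
For $x=i_1\dots i_k$ and a function $g$ of the tree, let
$$
W(x)=W(x;z):=\prod_{j=0}^{k-1}F_{x_j}A_{i_{j+1}}(x_j),\qquad \mathcal Kg:=F\sum_iA_ig_i,\qquad h:=\frac{(1+\Sigma)F}z.
$$
Then $\mathcal K^kg=\sum_{|x|=k}W(x)g_x$.

The loops at $e$ which avoid $e_*$ have generating function $h$. Such a loop followed by a step to the child $i$ has generating function $FA_i$. Cutting a path at its last visits to $x_0,\dots,x_{k-1}$ therefore gives
$$
\sum_nz^n\,\mathrm P_e(|X_n|=k,\ n<\tau)=\mathcal K^kh.\tag{2.2}
$$
Summing over the number of visits to $e_*$, we get
$$
G_k(z):=\sum_nz^n\,\mathrm P_e(|X_n|=k)=\frac{\mathcal K^kh}{1-zF}.\tag{2.3}
$$
Equation (2.1) and the relation $\mathcal K1=zh-F$ yield
$$
h=1+\mathcal KF,\qquad 1-F=\mathcal K(1-F)+(1-z)h.\tag{2.4}
$$

For $|y|\le n$, let $F^{(n)}_y$ be the contribution to $F_y$ of the paths which avoid generation $n$ of $\mathbb T$. It vanishes if $|y|=n$, and obeys (2.1) if $|y|<n$. Define $W^{(n)}(x)$ from these variables as above; it is $\mathcal F_n$-measurable. All these power series have nonnegative coefficients, and so does $W-W^{(n)}$. Their moduli at $z$ are thus bounded by their values at $|z|$.

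**Lemma 2.1.** *We have $F(R)\le1/\alpha$. Let $0<r<R$, $\kappa:=r/R$ and $c:=r/(1-\kappa^2)$. At $z=r$,*
$$
F\le\kappa/\alpha,\qquad rF\le\kappa^2,\qquad(1+\Sigma)F\le c,\qquad\sum_{|x|=k}W(x)\le c^k.
$$
*Moreover, for $|x|\le n$,*
$$
W^{(n)}(x)\le W(x)\le\eta_{n-|x|}W^{(n)}(x),\qquad\text{where }\ \eta_l:=\prod_{i>l}\Big(1+\frac{\kappa^{2i}}{1-\kappa^2}\Big).\tag{2.5}
$$

*Proof.* We first check that
$$
(1+\Sigma)/R-\Sigma/\alpha\ge\alpha.\tag{2.6}
$$
If $\alpha=1$, this is an equality. If $\alpha>1$, the left-hand side increases with $\Sigma$ and equals $\alpha$ at $\Sigma=\alpha^2$.

By (2.1) and backward induction on $|y|$, we obtain $F_y^{(n)}(R)\le1/\alpha$. Letting $n\to\infty$ gives $F(R)\le1/\alpha$. Since $\tau\ge1$ and $R\le\alpha$, we deduce $F(r)\le\kappa/\alpha$ and $rF(r)\le\kappa^2$. The denominator in (2.1) is then at least $(1-\kappa^2)(1+\Sigma)$, which gives the next two bounds.

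A path from $y$ to $y_*$ through generation $n$ has length at least $2(n-|y|)+1$. Hence $r(F_y-F_y^{(n)})\le\kappa^{2(n-|y|+1)}$. Using this for the children of $y$ in (2.1), we find, for $|y|<n$,
$$
F_y/F_y^{(n)}\le1+\kappa^{2(n-|y|)}/(1-\kappa^2).
$$
Taking the product over the strict ancestors of $x$ in $\mathbb T$ gives (2.5). $\square$

### 2.3 Existence of the speed

The next lemma is the regeneration argument of [14]. We include it to show that it needs no moment assumption.

**Lemma 2.2.** *If the walk is transient, then $\beta>0$ almost surely on $\mathcal S$. There is a constant $\ell\in[0,1]$ such that $|X_n|/n\to\ell$ and $H_k/k\to1/\ell$ almost surely on $\mathcal S$.*

*Proof.* At $z=1$, (2.1) reads $\beta=S/(1+S)$. So $\mathbb P(\beta=0)$ is a fixed point of $f$ smaller than $1$, and equals $q$.

Let $\mathbb Q:=\mathbb P_e(\cdot\mid\tau=\infty)$. Call $k$ a regeneration level if the walk avoids generation $k-1$ after $H_k$. Under $\mathbb P_e$, the subtree reached at time $H_k$ is a copy of $\mathbb T$ independent of the past trajectory. Hence, under $\mathbb Q$, the regeneration levels form a renewal set, the pieces of $(|X_n|)$ between them are i.i.d. up to translation, and
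$$
\mathbb Q(k\text{ is a regeneration level})=\mathbb P_e(H_k<\tau)\ge\mathbb E[\beta].
$$
The renewal set is therefore infinite, and its gaps have finite mean. The law of large numbers gives both limits under $\mathbb Q$.

Finally, if $\beta>0$, the walk visits $e_*$ finitely often, and after these visits it has law $\mathrm P_e(\cdot\mid\tau=\infty)$. $\square$

## 3 The tree seen backward from a vertex

Let $z$ be complex, with $r:=|z|\in(0,R)$. Set
$$
C_i(z):=\frac{1+\Sigma}z-\sum_{j\ne i}A_jF_j,\qquad\text{so that}\qquad\Phi_i(b)=\frac{A_i}{C_i-b},\quad F=\frac1{C_i-A_iF_i}.
$$
By Lemma 2.1 and (2.6),
$$
|C_i(z)|\ge C_i(r)\ge\kappa^{-1}C_i(R)\ge\kappa^{-1}(\alpha+A_i/\alpha).
$$
We also have $C_i(r)\ge1/F(r)$. Consequently, for $|b|\le\alpha$,
$$
|\Phi_i(b)|\le\kappa\alpha,\qquad\sum_i|\Phi_i(b)|\le\frac c{1-\kappa}.\tag{3.1}
$$

The map $\Phi_i$ does not depend on $\mathbb T_i$, and it satisfies
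$$
\frac{A_iF}{1-bF}=\frac{\Phi_i(b)}{1-\Phi_i(b)F_i}.\tag{3.2}
$$
For $x=i_1\dots i_k$, let $b_0:=0$ and $b_j:=\Phi_{i_j}(b_{j-1})$, where $\Phi_{i_j}$ is computed in $\mathbb T_{x_{j-1}}$. Iterating (3.2), we get
$$
W(x)=\frac{b_1\cdots b_k}{1-b_kF_x},\qquad|b_kF_x|\le\kappa.\tag{3.3}
$$
The $b_j$ depend only on the marks outside $\mathbb T_x$. For $z=r$, we have $\mathcal L^k_{r,p}1(0)=\mathbb E\sum_{|x|=k}(b_1\cdots b_k)^p$. Hence
$$
\Lambda_p(r)=\limsup_k\Big(\mathbb E\sum_{|x|=k}W(x;r)^p\Big)^{1/k}.\tag{3.4}
$$

Let $\mathcal A$ be the Banach space of power series $w=\sum_jw_jb^j$ with $\|w\|:=\sum_j|w_j|\alpha^j<\infty$. Expanding $\Phi_i(b)^{k+1}$ gives
$$
\mathcal L_zb^k=\sum_{j\ge0}M_{jk}(z)\,b^j,\qquad M_{jk}(z):=\binom{j+k}j\,\mathbb E\Big[\sum_i\frac{A_i^{k+1}}{C_i(z)^{j+k+1}}\Big].\tag{3.5}
$$
To a bounded function $g$ of the tree we associate
$$
\hat g(b):=\mathbb E\Big[\frac g{1-bF(z)}\Big]=\sum_j\mathbb E[gF^j]\,b^j.
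$$
It satisfies $\|\hat g\|\le\|g\|_\infty/(1-\kappa)$. By (3.2) and independence,
$$
\widehat{\mathcal Kg}=\mathcal L_z\hat g.\tag{3.6}
$$

**Proposition 3.1.** *Each $r_0\in(0,R)$ is the centre of a complex disc $U$ to which $\Lambda$ extends holomorphically, without zeros. There are $\psi_z\in\mathcal A$ and $\mu_z\in\mathcal A^*$, holomorphic in $z\in U$, and $\rho<1$, such that $\mu_z(1)=1$, $\mu_z\mathcal L_z=\Lambda(z)\mu_z$, $\mathcal L_z\psi_z=\Lambda(z)\psi_z$, and*
$$
\|\Lambda(z)^{-k}\mathcal L_z^kw-\mu_z(w)\psi_z\|\le C\rho^k\|w\|\qquad(z\in U,\ w\in\mathcal A).\tag{3.7}
$$
*For real $z$, the coefficients of $\psi_z$ and the numbers $\mu_z(b^j)$ are all positive.*

*Proof.* We have $|M_{jk}(z)|\le M_{jk}(r)$, and this bound increases with $r$. By (3.1),
$$
\sum_{j,k}M_{jk}(r)\alpha^{j-k}\le\frac c{1-\kappa}\sum_k\kappa^k<\infty.
$$
So $\mathcal L_z$ is a normally convergent sum of rank-one operators. It is compact, and holomorphic in $z$.

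Take $z=r$. All entries $M_{jk}$ are positive, so the spectral radius $\Lambda$ is at least $M_{00}>0$. The Krein–Rutman theorem [8, Theorem 19.2] states that if a compact operator preserves a total cone and has positive spectral radius, then this radius is an eigenvalue of the operator and of its adjoint, with eigenvectors in the cone and in the dual cone. We apply it to the cone of series with nonnegative coefficients. This gives $\psi$ and $\mu$, whose coordinates are positive because the $M_{jk}$ are. Normalize them by $\mu(1)=\mu(\psi)=1$.

Suppose that $\mathcal L_rw=\zeta w$, with $w\neq0$ and $|\zeta|=\Lambda$. Let $w^+:=\sum|w_j|b^j$. Then $\Lambda w^+\le\mathcal L_rw^+$ coefficientwise, and applying $\mu$ forces equality. The nonzero $w_j$ therefore share the same argument, and $\mu(w)\ne0$.

It follows that the restriction of $\mathcal L_r$ to $\ker\mu$ has spectral radius smaller than $\Lambda$. This gives (3.7) at $z=r$, and shows that $\Lambda=\Lambda(r)$. An isolated simple eigenvalue and its projection vary holomorphically under holomorphic perturbation, and the spectral gap persists [11, Chapter VII, §1]. This extends (3.7) to a disc. $\square$

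We call *penalty* a family $\chi_i\in(0,1]$, $i\le\nu$, such that $\chi_i$ depends only on the mark of $e$ and on $(\mathbb T_j)_{j\ne i}$, and such that $\mathbb P(\exists i:\chi_i<1)>0$. For $x=i_1\dots i_k$, let $\chi(x)$ be the product of the $\chi_{i_j}$, each computed in $\mathbb T_{x_{j-1}}$.

**Lemma 3.2.** *Given a penalty and $r_0\in(0,R)$, there is $\rho<1$ such that, for real $r$ near $r_0$ and $\varepsilon\in[0,1]$,*
$$
\mathbb E\sum_{|x|=k}W(x;r)\chi(x)^\varepsilon\le C_r\,(\rho^\varepsilon\Lambda(r))^k.
$$

*Proof.* Let $\tilde{\mathcal L}_rw(b):=\mathbb E\sum_i\chi_i\Phi_i(b)w(\Phi_i(b))$. This operator is compact and continuous in $r$. Its matrix entries are positive and strictly smaller than the $M_{jk}(r)$. Applying $\mu_{r_0}$ to its Krein–Rutman eigenvector, we see that its spectral radius at $r_0$ is smaller than $\Lambda(r_0)$. By upper semicontinuity, there is $\rho<1$ such that this radius is smaller than $\rho\Lambda(r)$ near $r_0$.

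For $\varepsilon=1$, the expectation equals $\tilde{\mathcal L}^k_r\hat1(0)$ by (3.3). For $\varepsilon=0$, it equals $\mathcal L_r^k\hat1(0)$. The bound holds in these two cases, and Hölder's inequality gives the others. $\square$

## 4 Asymptotic distribution of the distance to the root

Fix $r_0\in(0,R)$. The disc $U$ may be shrunk as needed. The constants $\kappa,c,\eta_l$ are computed at a fixed radius in $(r_0,R)$, larger than $|z|$ for every $z\in U$.

Since $|z|<\alpha$, equations (2.3) and (3.6) give $\mathbb E[G_k(z)]=\mathcal L_z^k\hat h(z)$. Hence, uniformly on $U$,
$$
\Lambda(z)^{-k}\,\mathbb E[G_k(z)]\longrightarrow a(z):=\mu_z(\hat h)\,\psi_z(z).\tag{4.1}
$$
The function $a$ is holomorphic, and positive for real $z$. We first prove a quenched version of (4.1).

### 4.1 Quenched convergence

**Lemma 4.1.** *Assume (1.6). There is $\gamma<1$ such that, for $z\in U$ and every bounded $g$ with $\mu_z(\hat g)=0$,*
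$$
\|\Lambda(z)^{-k}\mathcal K^kg\|_{L^p}\le C\gamma^k\|g\|_\infty.
$$

*Proof.* Take $\|g\|_\infty=1$ and $r=|z|$. Let $D_k:=\Lambda(z)^{-k}\mathcal K^kg$ and $d_k:=\|D_k\|_{L^p}$. By (3.6) and (3.7), $\|\hat D_k\|\le C\rho^k$.

Let $|x|=n\le k$. By (3.3), the conditional mean of $W(x)D_{k-n}(\mathbb T_x)$ given the marks outside $\mathbb T_x$ is $b_1\cdots b_n\hat D_{k-n}(b_n)$. Moreover $\sum_{|x|=n}|b_1\cdots b_n|\le2c^n$. We deduce that
$$
|\mathbb E[D_k\mid\mathcal F_n]|\le C_n\rho^k,\tag{4.2}
$$
with $C_n$ deterministic.

Now let $j\le n\le k$. For $|x|=j$, put $\xi_x:=D_{k-j}(\mathbb T_x)$ and $\bar\xi_x:=\mathbb E[\xi_x\mid\mathcal F_n]$. Then
$$
\Lambda(z)^jD_k=\sum_{|x|=j}(W-W^{(n)})(x)\,\xi_x+\sum_{|x|=j}W^{(n)}(x)(\xi_x-\bar\xi_x)+\sum_{|x|=j}W^{(n)}(x)\,\bar\xi_x.
$$

In the first sum, (2.5) bounds the modulus of each weight by $(\eta_{n-j}-1)\eta_0W^{(j)}(x;r)$, which is $\mathcal F_j$-measurable. By Minkowski's inequality given $\mathcal F_j$, this sum has $L^p$ norm at most $(\eta_{n-j}-1)\eta_0c^jd_{k-j}$.

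Given $\mathcal F_n$, the terms of the second sum are independent and centred. For real variables of this kind, $\mathbb E|\sum\zeta_i|^p\le2\sum\mathbb E|\zeta_i|^p$ by von Bahr and Esseen [5]. Apply this to real and imaginary parts, and use $|W^{(n)}(x)|\le\eta_0W^{(j)}(x;r)$. The $L^p$ norm of the second sum is at most
$$
8\eta_0\Big(\mathbb E\sum_{|x|=j}W(x;r)^p\Big)^{1/p}d_{k-j}.
$$

The third sum is bounded by $c^jC_{n-j}\rho^{k-j}$, by (4.2).

By (1.6) and (3.4), we can choose $j$ so that the coefficient of $d_{k-j}$ in the second bound is less than $|\Lambda(z)|^j/4$ at $z=r_0$. By continuity, this remains true on a small disc. We then choose $n$ so that the same holds for the first bound. This gives
$$
d_k\le\tfrac12d_{k-j}+C\rho^k\qquad(k\ge n).
$$
Since also $d_k\le(c/|\Lambda(z)|)^k$ for every $k$, the lemma follows. $\square$

**Lemma 4.2.** *Assume (1.6). On a disc around $r_0$, the function $\Lambda^{-k}G_k$ converges uniformly, almost surely and in $L^1$, to a holomorphic function $G$. There is a deterministic real neighbourhood of $r_0$ on which $G>0$, almost surely on $\mathcal S$.*

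*Proof.* Apply Lemma 4.1 to $g=\Lambda(z)^{-1}\mathcal Kh-h$. The increments of $Y_k:=\Lambda^{-k}\mathcal K^kh$ have $L^1$ norm $O(\gamma^k)$, uniformly on $U$. By Cauchy's formula, so do their suprema over a smaller disc. Thus $Y_k$ converges uniformly to some $Y$, and we take $G:=Y/(1-zF)$.

For positivity we use a zero–one argument familiar from multiplicative cascades [6]. We have $Y=\Lambda^{-1}F\sum_iA_iY(\mathbb T_i)$, and $Y\ge0$ on the real axis. Let $q_J$ be the probability that $Y$ vanishes somewhere on a compact interval $J$. The recursion gives $q_J\le f(q_J)$.

Since $\mathbb E[Y(r_0)]=\mu_{r_0}(\hat h)\psi_{r_0}(0)>0$, continuity gives $q_J<1$ for a small neighbourhood $J$ of $r_0$. Hence $q_J\le q$. As $Y=0$ on finite trees, this proves the claim. $\square$

### 4.2 Proof of Theorem 1.2

Consider the penalty
$$
\chi_i:=\frac1{1+V_i},\qquad V_i:=\frac1{1+\Sigma}\sum_{j\ne i}\frac{A_j}{1+\Sigma(j)}.
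$$
Let $z=r\mathrm e^{\mathrm it}$. The coefficient of $z^2$ in $zF_j(z)$ is $1/(1+\Sigma(j))$. Taking the real part of the denominator in (2.1), we get, for every $i\le\nu$,
$$
|F(z)|\le\frac{F(r)}{1+2r^2V_i\sin^2t}.
$$
Since $(1+V)^\varepsilon\le1+\varepsilon V$ for $\varepsilon\in[0,1]$, equation (2.3) yields
$$
|G_k(r\mathrm e^{\mathrm it})|\le C\sum_{|x|=k}W(x;r)\chi(x)^\varepsilon\qquad\text{for }\ 0\le\varepsilon\le\min(1,2r^2\sin^2t).\tag{4.3}
$$

We prove (i). For small $t$, (4.1), (4.3) and Lemma 3.2 give
$$
|\Lambda(r_0\mathrm e^{\mathrm it})|\le\rho^{2r_0^2\sin^2t}\Lambda(r_0).
$$
A second-order expansion in $t$ shows that $\varphi''(\log r_0)>0$. Furthermore,
$$
r\,\mathbb E\Big[\frac\Sigma{1+\Sigma}\Big]\le M_{00}(r)\le\Lambda(r)\le\frac r{1-(r/R)^2}.
$$
So $\varphi(s)-s$ is bounded as $s\to-\infty$, and $\varphi'(s)\to1$ by convexity. This proves (i).

We turn to (ii) and (iii). When $n\equiv k\pmod2$, Cauchy's formula and parity give
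$$
\mathrm P_e(|X_n|=k)=\frac{r^{-n}}\pi\int_{-\pi/2}^{\pi/2}G_k(r\mathrm e^{\mathrm it})\,\mathrm e^{-\mathrm int}\,dt.\tag{4.4}
$$
If $v(r)=k/n$, then for $r$ near $r_0$ and small $t$,
$$
\Lambda(r\mathrm e^{\mathrm it})^k\mathrm e^{-\mathrm int}=\Lambda(r)^k\exp\big(-\tfrac12k\varphi''(\log r)t^2+O(k|t|^3)\big).
$$
Fix $\delta>0$ so small that, for $|t|\le\delta$ and $r$ near $r_0$, the point $r\mathrm e^{\mathrm it}$ lies in the discs of convergence above and the error term is at most half the quadratic term in modulus.

Let $\varepsilon:=\min(1,\frac12r_0^2\sin^2\delta)$. Choose a neighbourhood $J=[r_1,r_2]$ of $r_0$ so small that $r_1\ge r_0/2$ and $\rho^\varepsilon\Lambda(r_2)<\Lambda(r_1)$, with $\rho$ from Lemma 3.2. By (4.3),
$$
\sup_{r\in J,\ \delta\le|t|\le\pi/2}\frac{|G_k(r\mathrm e^{\mathrm it})|}{\Lambda(r)^k}\le\frac C{\Lambda(r_1)^k}\sum_{|x|=k}W(x;r_2)\chi(x)^\varepsilon.
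$$
The right-hand side decays exponentially in mean, hence also almost surely by the Borel–Cantelli lemma. The range $|t|\ge\delta$ is therefore negligible in (4.4).

Take expectations in (4.4) and rescale $t$ by $k^{-1/2}$. By (4.1) and dominated convergence, we obtain (1.5) uniformly on $J$. A finite covering gives (ii).

Under (1.6), Lemma 4.2 allows the same computation without taking expectations, with $G(r)$ in place of $a(r)$. This gives (iii), with $Z:=G/a$. $\square$

## 5 Proof of Theorem 1.1

In Sections 5.1–5.3 the walk is transient, and quantities written without an argument are taken at $z=1$. Thus $F=1-\beta=1/(1+S)$ and $\mathcal K\beta=\beta$. For $r\le1$ we have $C_i(r)\ge1+A_i$, so the maps $\Phi_i$ preserve $[0,1]$.

### 5.1 The law of $B$

Formula (3.5) remains valid at $z=1$ for $b\in[0,1]$, as a series of nonnegative terms. Expanding $A_iF^{j+1}=A_i(C_i-A_iF_i)^{-j-1}$ gives, for every $g\ge0$,
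$$
\mathbb E[(\mathcal Kg)F^j]=\sum_kM_{jk}\,\mathbb E[gF^k].\tag{5.1}
$$
Let $u_j:=\mathbb E[\beta F^j]$. These numbers are positive and their sum is at most $1$. By (5.1), $Mu=u$. In particular the $M_{jk}$ are finite, and
$$
N_{jk}:=M_{jk}u_k/u_j
$$
is a stochastic matrix with positive entries.

Since $(M^n)_{0k}=\mathcal L_1^nb^k(0)\le\mathcal L_1^n1(0)=(M^n)_{00}$, we have
$$
u_0=\sum_k(M^n)_{0k}u_k\le(M^n)_{00}=(N^n)_{00}.
$$
So $N$ is positive recurrent. Let $\pi$ be its stationary law.

The finite measures $w\mapsto\mathcal L_1^nw(0)$ on $[0,1]$ have moments $(M^n)_{0j}$, which converge to $\pi_ju_0/u_j$. These measures therefore converge weakly. Let $B$ have the normalized limit as its law. Then
$$
y_j:=\mathbb E[B^j]=\frac{\pi_ju_0}{\pi_0u_j},\qquad yM=y.
$$
The last identity is (1.2) for monomials. A finite measure on $[0,1]$ is determined by its moments, so (1.2) holds for all $w$.

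Conversely, the moments $y'_j$ of any solution make $(y'_ju_j)$ an invariant measure of $N$. Hence $y'=y$, which proves uniqueness. Finally, $w=\mathbf 1_{\{1\}}$ gives $\mathbb P(B=1)=f'(q)\,\mathbb P(B=1)$. So $B<1$ almost surely, and $y_j\to0$.

### 5.2 The speed

For $g\ge0$, write
$$
\langle g\rangle:=\mathbb E\Big[\frac g{1-BF}\Big]=\sum_jy_j\,\mathbb E[gF^j].
$$
Observe that $0<\langle\beta\rangle\le1$. We show that
$$
\frac1\ell\le\frac{\langle h\rangle}{\langle\beta\rangle}\le\liminf_{r\uparrow1}\frac{1-\Lambda(r)}{1-r}\le\limsup_{r\uparrow1}\frac{1-\Lambda(r)}{1-r}\le\frac1\ell.\tag{5.2}
$$

For the first inequality we may assume that $\langle h\rangle<\infty$. By (5.1),
$$
\mathbb E[\mathcal K^kh]=u_0\sum_j(N^k)_{0j}\frac{\mathbb E[hF^j]}{u_j}\longrightarrow u_0\frac{\langle h\rangle}{\langle\beta\rangle}.
$$
Here we used $\pi_j=y_ju_j/\langle\beta\rangle$, and dominated convergence with $(N^k)_{0j}\le\pi_j/\pi_0$. On the other hand, (2.2) gives
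$$
\mathbb E_e[H_n;\tau=\infty]\le\sum_{k<n}\mathbb E[\mathcal K^kh].
$$
Divide by $n$, and apply Lemma 2.2 and Fatou's lemma. Since $\mathbb P_e(\tau=\infty)=u_0$, the first inequality follows.

For the second inequality, let $r<1$ and $y_j(r):=\mu_r(b^j)$. By (3.7),
$$
y_j(r)=\lim_k\mathcal L_r^kb^j(0)\big/\mathcal L_r^k1(0),
$$
so $y_j(r)$ is nonincreasing in $j$, with $y_0(r)=1$. Applying $g\mapsto\mu_r(\hat g)$ to the second identity in (2.4), we get
$$
\frac{1-\Lambda(r)}{1-r}=\frac{\sum_jy_j(r)\,\mathbb E[h(r)F(r)^j]}{\sum_jy_j(r)\,\mathbb E[(1-F(r))F(r)^j]}.\tag{5.3}
$$
In particular $\Lambda(r)<1$.

Let $y'$ be a pointwise limit of $y(r)$ along a sequence $r\uparrow1$. Since $M(r)\uparrow M$, Fatou's lemma gives $y'M\le y'$. The finite measure $(y_j'u_j)$ is thus subinvariant for $N$, hence invariant, and $y'=y$. So $y_j(r)\to y_j$ for every $j$.

By Fatou's lemma again, the lower limit of the numerator in (5.3) is at least $\langle h\rangle$. In the denominator, the terms with $j\ge n$ add up to at most $y_n(r)$. Since $y_n\to0$, the denominator converges to $\langle\beta\rangle$. This proves the second inequality.

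For the last inequality we may assume that $\ell>0$. We have $G_k(r)\ge\mathrm E_e[r^{H_k};H_k<\infty]$. Lemma 2.2 and (4.1) then give $\Lambda(r)\ge r^{1/\ell}$, which completes the proof of (5.2).

Hence $\ell=\langle\beta\rangle/\langle h\rangle$. By (5.1) and $yM=y$, we have $\langle\mathcal Kg\rangle=\langle g\rangle$. The first identity in (2.4) now gives
$$
\langle h\rangle=\langle1\rangle+\langle F\rangle=\langle\beta\rangle+2\langle F\rangle.
$$
So $\ell>0$ if and only if $\langle F\rangle<\infty$, and then $\ell=(\langle h\rangle-2\langle F\rangle)/\langle h\rangle$. The theorem follows, because
$$
\langle F\rangle=\mathbb E\Big[\frac1{1-B+S}\Big],\qquad\langle h\rangle=\mathbb E\Big[\frac{\Sigma+1}{1-B+S}\Big].\qquad\square
$$

### 5.3 Explicit solutions

Suppose that $c_jM_{jk}$ is symmetric in $(j,k)$, for some positive sequence with $c_0=1$. Then $(c_ju_j^2)$ is a reversible measure for $N$, hence proportional to $\pi$. Therefore
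$$
\mathbb E[B^j]=c_j\,\mathbb E[\beta(1-\beta)^j]\big/\mathbb E[\beta].\tag{5.4}
$$
If $\omega_0,\omega_1,\dots,\omega_\nu$ are the transition probabilities from $e$ to its parent and its children, then (3.5) reads
$$
M_{jk}=\binom{j+k}j\,\mathbb E\Big[\sum_{i=1}^\nu\frac{\omega_0^j\,\omega_i^{k+1}}{(1-\sum_{n\ne0,i}\omega_nF_n)^{j+k+1}}\Big].
$$

*Constant bias.* We can take $c_j=\lambda^{-j}$. By (5.4), $B$ has the law of $(1-\beta)/\lambda$ biased by $\beta$. This gives (1.4) whenever $\ell>0$, including the case $m=\infty$.

*Dirichlet environment.* Let $\omega$ have parameters $(\theta_0,\theta_1,\dots,\theta_1)$, as in [16]. The ratio $\omega_0/(\omega_0+\omega_i)$ is a beta variable, independent of $\omega_0+\omega_i$ and of the other coordinates. Computing its moments shows that (5.4) holds with
$$
c_j=\prod_{n=0}^{j-1}\frac{\theta_1+1+n}{\theta_0+n}.
$$

*Size-biased parent.* Let $(p_0,\dots,p_\nu)$ be any random probability vector with positive entries. Choose an index $i$ with probability $p_i$, and assign $p_i$ to the parent and the other entries to the children. Then $M$ itself is symmetric, so $c_j=1$. Let $\beta_0,\beta_1,\dots$ be i.i.d. copies of $\beta$, independent of the vector. We find, with $0/0:=0$,
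$$
\mathbb E\Big[\frac{\Sigma\pm1}{1-B+S}\Big]=\frac1{\mathbb E[\beta]}\,\mathbb E\Big[\frac{\sum_{i=0}^\nu p_i\beta_i(1-p_i\pm p_i)}{\sum_{i=0}^\nu p_i\beta_i}\Big].
$$
So every transient walk in this family has positive speed, equal to
$$
\ell=1-2\,\mathbb E\Big[\frac{\sum_{i=0}^\nu p_i^2\beta_i}{\sum_{i=0}^\nu p_i\beta_i}\ \Big|\ \sum_{i=0}^\nu\beta_i>0\Big].
$$
For uniform weights and $\nu\ge1$, this is the formula $\mathbb E[(\nu-1)/(\nu+1)]$ of [13].

### 5.4 Proof of Corollary 1.3

(a) Since $\psi_r$ has positive coefficients, $\Lambda(r)^n\ge(M(r)^n)_{00}$. As $r\uparrow1$, the right-hand side tends to $(M^n)_{00}\ge u_0$. This holds for every $n$, so $\Lambda(r)\to1$. By (5.2) and the convexity of $\varphi$, we get $v(r)\to\ell$.

Let $a_k:=\mathcal L_{1,2}^k1(1)$. The maps $\Phi_i$ increase with $b$ and $r$. Hence $a_{k+n}\le a_ka_n$, and $\mathcal L^k_{r,2}1(0)\le a_k$ for $r\le1$.

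At $z=1$, insert the penalty $\chi_i:=\Phi_i(1)$ in the definitions of $M$ and $N$, keeping the same vector $u$. Call the resulting matrices $\tilde M$ and $\tilde N$. Then
$$
a_k\le\sum_j(\tilde M^k)_{j0}=\sum_j\frac{u_j}{u_0}(\tilde N^k)_{j0}.
$$
The matrix $\tilde N$ describes the recurrent chain $N$, killed with positive probability at every state. So $(\tilde N^k)_{j0}\to0$, and $a_k\to0$ by dominated convergence.

Submultiplicativity gives $\gamma<1$ such that $\Lambda_2(r)\le\gamma$ for all $r\le1$. Thus (1.6) holds with $p=2$ as soon as $r_0\le 1$ and $\Lambda(r_0)^2>\gamma$.

(b) First let $r<1$. Since $\nu\ge1$, the process $|X_n|$ dominates the walk on $\mathbb Z$ which steps up with probability $1/(1+\lambda)$. For the latter, the hitting times of $1$ and $-1$ have generating functions $\theta$ and $\lambda\theta$, where $1/\theta=(1+\lambda)/r-\lambda\theta$. It follows that $G_k(r)\ge\theta^k$, whence $\Lambda(r)\ge\theta$, and that $F(r)\le\lambda\theta$. By (2.1),
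$$
\frac{F(r)}\lambda\le\theta\chi_i,\qquad\text{where }\ \chi_i:=\frac1{1+\theta(\nu-1)(1/r-1)}.
$$
Thus $W(x;r)\le\theta^{|x|}\chi(x)$. By (3.4) and Lemma 3.2, $\Lambda_2(r)<\theta\Lambda(r)\le\Lambda(r)^2$.

The case $1\le r<R$ arises only when $d:=\operatorname{ess\,inf}\nu\ge2$ and $\alpha^2=d/\lambda$. We then have $G_k(r)\ge r^k$, so $\Lambda(r)\ge r$. Lemma 2.1 gives $F(r)/\lambda\le2r/(\lambda+d)$. Therefore
$$
\Lambda_2(r)\le\frac{2r}{\lambda+d}\Lambda(r)<\Lambda(r)^2.
$$

(c) Here $R>1$, and Lemma 2.1 gives $F(1)<1$, so the walk is transient. By (a), we have $\Lambda(1)=1$, $v(1)=\ell$, and (1.6) holds at $r_0=1$.

Letting $r\uparrow1$ in (5.3) shows that $g:=h-\beta/\ell$ satisfies $\mu_1(\hat g)=0$. Since $\mathcal K\beta=\beta$, Lemma 4.1 gives $\mathcal K^kh\to\beta/\ell$. Hence $Z(1)a(1)=G(1)=1/\ell$.

Finally, define $I(v(r)):=\log r-v(r)\log\Lambda(r)$, so that $\Lambda(r)^kr^{-n}=\exp(-nI(k/n))$. The function $I$ is analytic near $\ell$, with $I(\ell)=I'(\ell)=0$ and $I''(\ell)=1/\sigma^2$. Inserting its Taylor expansion in Theorem 1.2 completes the proof. $\square$
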